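\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sO}{\mathcal O}
\newcommand{\barK}{\overline K}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\begin{document}
\title{Skew lines and the Hasse principle\\ for cubic 3--folds with nine singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
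\maketitle

\section{Introduction}

Let $X\subset\PP^4$ be a cubic threefold over a number field $K$ whose
singular locus consists of $d$ geometric points, where $0<d<\infty$.
Then $d\le 10$, and the existence of rational points is understood for
each value of $d$. By work of Coray there is always such a point when
$3\nmid d$, and the Hasse principle holds when $d=3$ \cite{CTSal} or $d=6$
\cite{CLSS}. The last case was settled by Shepherd-Barron \cite{SB},
who also recounts this history: if $d=9$ and there is no Brauer--Manin
obstruction, then $X$ has a $K$--point. We give a simpler proof of his
theorem (Theorem \ref{main} below). The obstruction can be taken either
on the smooth locus of $X$ or on a smooth compactification of it.

The proof in \cite{SB} presents $X$ as a hyperplane section of a twist
$Y$ of the Perazzo cubic $x_1x_2x_3=y_1y_2y_3$, compares the class groups
of $X$ and $Y$, and relates the universal torsors to singular cubic
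7--folds. It rests on the theorem of Colliot-Th\'el\`ene and Salberger
\cite{CTSal} on cubics with three conjugate singular points, which is
applied both to $Y$ and to the 7--folds.

We find the rational point on a cubic surface in $X$ instead. After
some quadratic extensions of $K$, the tangent hyperplane to $Y$ at a
general $K$--point $a$ contains three planes of $Y$ that meet only at
$a$ and are permuted by Galois. So it cuts $X$ in a cubic surface with a
Galois--stable triple of skew lines. The Hasse principle for such a
surface comes down to that for Severi--Brauer surfaces, and it only
remains to choose $a$ so that the surface has points everywhere locally.

The arithmetic tools are class field theory (including duality for tori),
the Lang--Weil estimates and Harari's formal lemma. No result of
\cite{SB} or \cite{CTSal} is used. Nor do we need class groups, universal
torsors, the automorphisms of $Y$, or the dual variety and Milnor numbers
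by which the singularities are analysed in \cite{SB}. We do not consider the
results on weak approximation in that paper.

Several ideas are borrowed. The use of $Y$, and descent along the map
$\nu$ of Section \ref{perazzo}, come from \cite{SB}. The planes in the
tangent sections of Perazzo's cubic are classical; see \cite{P}.
The equation of $X$ over $\barK$ goes back to C.~Segre, and projection
from a singular point is the usual way to study $X$; see
\cite[\S4]{DL}, \cite{SB} and \cite{CTZ}. Descent on an open subset by means of the
formal lemma follows \cite{CTSk}, and the choice of a line in
Proposition \ref{sweep} is a standard form of the fibration method
\cite{Sk}. What seems to be new is the use of the tangent hyperplanes of
$Y$ to cover $X$ by surfaces that satisfy the Hasse principle.

\section{Tangent hyperplanes to a Perazzo cubic}\label{perazzo}

Throughout, $K$ is a number field, $\barK$ is an algebraic closure and
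$\Gal_K=\Gal(\barK/K)$. The indices $i,j$ run over $\{1,2,3\}=\Z/3$.

Let $E$ and $F$ be $K$--algebras, each of which is either $K^3$ or a
cyclic cubic field extension. The conjugates $x_i$ of $x\in E$ and $y_j$
of $y\in F$ are coordinates over $\barK$ on the affine space $E\oplus F$,
and $\Gal_K$ acts on each of the two triples by cyclic permutations.
Write $N$ and $\Tr$ for the norm and trace to $K$. For $c\in K^*$ we have
the Perazzo cubic
$$Y=\{N(x)=cN(y)\}\subset\PP(E\oplus F)=\PP^5.$$
The affine variety $V=\{N(x)=cN(y)\ne0\}$ is a torsor under the torus
$T=\{N(x)=N(y)\ne 0\}$. We use the same letter for a point of $V$ and for
its image in $Y$.

Let $M$ be the torus of units of $E\otimes F$, and let $\nu:M\to T$ be
given by the norms to $E$ and to $F$. Over $\barK$, a point of $M$ is a
$3\times3$ matrix $(z_{ij})$ with non--zero entries, and $\nu$ is given by
$x_i=\prod_jz_{ij}$ and $y_j=\prod_iz_{ij}$.

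\begin{lemma}\label{torus}
The homomorphism $\nu$ is surjective, and its kernel $R$ is a torus.
\end{lemma}

\begin{proof}
Given $(x,y)\in T(\barK)$, choose non--zero $z_{11},z_{12},z_{21},z_{22}$
freely. The equations for $x_1,x_2,y_1,y_2,x_3$ determine the other five
entries, and the equation for $y_3$ then follows from $N(x)=N(y)$.
In particular $R\otimes\barK\cong\Gm^4$.
\end{proof}

The next lemma is a known case of the multinorm principle (cf.\ \cite{Hu}).

\begin{lemma}\label{norm}
$V$ satisfies the Hasse principle.
\end{lemma}

\begin{proof}
The norm $K^3\to K$ is surjective, so we can suppose that $E$ and $F$ are
fields. Let $L$ be their compositum. At almost all places $c$ is the norm
of a local unit of $E$. So, if $V$ has points everywhere locally, there are
id\`eles $x$ of $E$ and $y$ of $F$ with $N(x)=cN(y)$. Under the injection
$\Gal(L/F)\to\Gal(E/K)$ the Artin symbol of $y$ maps to that of
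$N(y)=N(x)/c$, which is trivial. Hence $y=qN_{L/F}(z)$ for some $q\in F^*$
and some id\`ele $z$ of $L$. Then $cN(q)$ is the norm of the id\`ele
$x/N_{L/E}(z)$ of $E$. By Hasse's norm theorem, $cN(q)=N(p)$ for some
$p\in E^*$.
\end{proof}

The tangent hyperplane to $Y$ at a point $a=(p,q)$ of $V$ is
$$H_a=\{\Tr(x/p)=\Tr(y/q)\}.$$

\begin{lemma}\label{planes}
If $a\in V(K)$, then $Y\cap H_a$ contains a $\Gal_K$--stable set of three
planes, any two of which meet exactly in $a$.
\end{lemma}

\begin{proof}
For $r\in\Z/3$ let $\Pi_r$ be the plane
$$x_i/p_i=y_{i+r}/q_{i+r}\qquad(i=1,2,3).$$
The product of these equations defines $Y$, and their sum defines $H_a$.
An element of $\Gal_K$ that shifts the indices of $x$ by $m$ and those of
$y$ by $n$ takes $\Pi_r$ to $\Pi_{r+n-m}$. A point lies on two of the
planes if and only if the six ratios $x_i/p_i$, $y_j/q_j$ are all equal.
\end{proof}

\section{Geometry}

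From now on $X\subset\PP^4_K$ is a cubic with exactly nine singular
points over $\barK$, and $X^0$ is its smooth locus. Nothing is assumed
about the type of the singularities. Since they are isolated, $X$ is
geometrically integral.

\begin{lemma}\label{equation}
Over $\barK$ there are six linear forms $x_i,y_j$ on $\PP^4$, whose only
linear relation is $\sum x_i=\sum y_j$, such that $X$ is given by
$x_1x_2x_3=c\,y_1y_2y_3$ with $c\ne0,1$. The singular points of $X$ are the
points $n_{ij}$ at which $x_i=y_j=1$ and the other four forms vanish.
\end{lemma}

\begin{proof}
Take coordinates $(t:u)=(t:u_1:\dots:u_4)$ in which $(1:0)$ is any one of
the singular points. Then $X$ is given by $tQ(u)+G(u)=0$, with $Q$
quadratic and $G$ cubic. A point $(t:u)$ with $u\ne0$ is singular if and
only if
$$Q(u)=0\quad\text{and}\quad t\,dQ(u)+dG(u)=0.$$
Here $dQ(u)\ne0$, since otherwise every $t$ would be a solution. So there
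are exactly eight smooth points of the quadric $\{Q=0\}\subset\PP^3$ at
which the restriction of $G$ to the quadric vanishes to order at least $2$.

In particular $Q$ has rank at least $2$. A plane cubic has at most three
isolated singular points, so the rank is not $2$. Therefore
$C=\{Q=G=0\}$ is a complete intersection curve with finitely many singular
points. It is reduced, of degree $6$, and $\chi(\sO_C)=-3$. Its
normalization $\widetilde C$ has $\chi(\sO_{\widetilde C})\ge-3+8=5$, and
so has at least five components. Thus $C$ consists of six lines, or of
four lines and a smooth conic.

On a quadric cone the lines meet only at the vertex, which leaves at most
four other singular points of $C$. So the quadric is smooth and $C$ has
bidegree $(3,3)$. Six lines would give nine singular points. Hence $C$ is
the union of a skew quadrilateral and a conic. The conic meets each side
once and, as there are eight singular points, misses the four vertices.

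Take these vertices as the coordinate points, in such a way that
$Q=u_1u_2-u_3u_4$. On the quadric, the quadrilateral is cut out by $u_1u_2$
and the conic by a form $h=\alpha_1u_1+\dots+\alpha_4u_4$ with no zero
coefficient. After scaling $h$ we have $G\equiv u_1u_2h \pmod Q$. So, after
adding a linear form in $u$ to $t$, the equation of $X$ is
$$u_1u_2(t+h)=u_3u_4t.$$
Now put
$$(x_1,x_2,x_3)=(-\alpha_1u_1,-\alpha_2u_2,t+h),\qquad
(y_1,y_2,y_3)=(\alpha_3u_3,\alpha_4u_4,t)$$
and $c=\alpha_1\alpha_2/(\alpha_3\alpha_4)$. The nine points $n_{ij}$ are
visibly singular. If $c$ were $1$, then the point where all six forms
equal $1$ would be a tenth singular point.
\end{proof}

Every hyperplane in $\PP^4$ can be written as
\begin{equation}\label{hyp}
\sum\xi_ix_i=\sum\eta_jy_j,
\end{equation}
where the six coefficients are not all equal. It contains $n_{ij}$ if and
only if $\xi_i=\eta_j$.

\begin{proposition}\label{form}
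After a finite sequence of quadratic extensions of $K$, there are $E$, $F$
and $c\ne1$ as in Section \ref{perazzo} such that $X$ is $K$--isomorphic to
$Y\cap H$, where $H=\{\Tr(x)=\Tr(y)\}$.
\end{proposition}

\begin{proof}
If neither $(\xi_i)$ nor $(\eta_j)$ is a constant triple, then
$\xi_i=\eta_j$ for at most $2\cdot2+1\cdot1=5$ pairs $(i,j)$. It follows that
the hyperplane \eqref{hyp} contains six singular points exactly when five
of its coefficients agree, that is, when it is one of $\{x_i=0\}$,
$\{y_j=0\}$. Two of these hyperplanes share three singular points if they
belong to the same triple, and four otherwise. So $\Gal_K$ permutes them
through $S_3\wr S_2$. In this group $A_3\times A_3$ is normal of index $8$.
So, after at most three quadratic extensions, $\Gal_K$ acts on each triple
of hyperplanes by cyclic permutations.

Multiply the six forms by a common scalar so that some coefficient of
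$s=\sum x_i$, in the $K$--rational coordinates of $\PP^4$, is $1$. An
element $g\in\Gal_K$ permutes the forms up to six scalars. These have a
common value $\lambda$, because $\sum x_i=\sum y_j$ is the only relation.
Then $g(s)=\lambda s$, so that $\lambda=1$. Let $E$ and $F$ be the \'etale
algebras of the $\Gal_K$--sets $\{x_i\}$ and $\{y_j\}$. The six forms give a
$K$--isomorphism $\PP^4\to H$. Finally $c\in K$, since it is the value on
$X$ of the $K$--rational function $N(x)/N(y)$.
\end{proof}

Until Theorem \ref{main} we assume that $X=Y\cap H$, with $c\neq 1$. Write
$S(\xi,\eta)$ for the intersection of $X$ with \eqref{hyp}, and for
$a=(p,q)\in V$ put
$$S_a=X\cap H_a=S(p^{-1},q^{-1}).$$
Since $c\ne1$, the six coordinates of $a$ are not all equal. So $H_a\ne H$,
and $S_a$ is a cubic surface.

\begin{lemma}\label{sections}
\textup{(1)} If the $\xi_i$ are distinct, or the $\eta_j$ are distinct,
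then $S(\xi,\eta)$ is a geometrically integral cubic surface.

\textup{(2)} $S_a$ is smooth for all $a$ in a dense open subset of $V$.

\textup{(3)} If $k\supseteq K$ is a field and $a\in V(k)$ lies on $H$,
then $S_a$ is singular at $a$ and has a smooth $k$--point.
\end{lemma}

\begin{proof}
(1) A cubic surface that is not geometrically integral contains a plane
$\Pi$. Suppose that $x_1x_2x_3$ does not vanish identically on $\Pi$. By unique
factorization, $x_i=\lambda_iy_{\sigma(i)}$ on $\Pi$, where $\sigma$ is a
permutation and $\prod\lambda_i=c$. The $y_j$ are then coordinates on
$\Pi$, so that $\sum x_i=\sum y_j$ forces $\lambda_i=1$ for all $i$. This
contradicts $c\ne1$. So some $x_i$ and some $y_j$ vanish on $\Pi$; say
$\Pi=H\cap\{x_3=y_3=0\}$. Then $\Pi$ contains $n_{ij}$ for $i,j\in\{1,2\}$,
and so $\xi_1=\xi_2=\eta_1=\eta_2$.

(2) It is enough to find one such $a$ over $\barK$. By Bertini's theorem
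there is a smooth $S(\xi,\eta)$ with $\xi_i\ne\eta_j$ for all $i,j$. Adding
a constant $\lambda$ to all six coefficients does not change this surface.
Since $c\ne1$, the equation
$$c\prod(\xi_i+\lambda)=\prod(\eta_j+\lambda)$$
has a root $\lambda$, and its two sides cannot both vanish. Take
$p_i=(\xi_i+\lambda)^{-1}$ and $q_j=(\eta_j+\lambda)^{-1}$.

(3) Let $\Lambda$ be the 4--dimensional $k$--vector space underlying
$H\cap H_a$. It contains $a$, and $S_a$ is defined in $\PP(\Lambda)$ by
$f=N(x/p)-N(y/q)$. For $b=(pu,qw)\in\Lambda$ we have $\Tr(u)=\Tr(w)$, so
that
$$f(ta+b)=\prod(t+u_i)-\prod(t+w_j)=t\,\phi(b)+f(b),\qquad
\phi(b)=\tfrac12\big(\Tr(w^2)-\Tr(u^2)\big).$$
There is no term in $t^2$, so $a$ is singular on $S_a$. The quadratic form
$\phi$ is non--degenerate in six variables, and so cannot vanish on a
subspace of dimension $4$. Choose $b\in\Lambda$ with $\phi(b)\ne0$. Then
$f(ta+b)$ has a simple zero $t\in k$, which gives a smooth $k$--point.
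\end{proof}

\section{The Hasse principle}

We begin with two classical facts; for the second see \cite{SD}.

\begin{lemma}\label{classical}
\textup{(1)} A cubic hypersurface over $K$ with a point over a quadratic
extension has a $K$--point.

\textup{(2)} A smooth cubic surface over $K$ with a $\Gal_K$--stable set of
three disjoint lines satisfies the Hasse principle.
\end{lemma}

\begin{proof}
(1) If the point is not rational, join it to its conjugate. The resulting
$K$--line either lies in the cubic or meets it in a residual $K$--point.

(2) Contract the three lines to get a del Pezzo surface of degree $6$. Its
exceptional curves form a hexagon. Over an extension $K'$ of degree at
most $2$ we can contract three alternate sides, and get a Severi--Brauer
surface. If the cubic has points everywhere locally, then so does this
surface, and it is $\PP^2_{K'}$ by the Albert--Brauer--Hasse--Noether
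theorem. So the cubic is $K'$--rational, and (1) applies.
\end{proof}

\begin{proposition}\label{surface}
If $a\in V(K)$ and $S_a$ is smooth, then $S_a$ satisfies the Hasse
principle.
\end{proposition}

\begin{proof}
By Lemma \ref{sections}(3), $a\notin H$. So $H$ cuts the planes of Lemma
\ref{planes} in three disjoint lines on $S_a$, and Lemma
\ref{classical}(2) applies.
\end{proof}

\begin{proposition}\label{sweep}
Suppose that $a\in V(K)$ and that, for every place $v$ of $K$, the orbit
$a\cdot\nu(M(K_v))$ meets $H$. Then $X$ has a $K$--point.
\end{proposition}

\begin{proof}
Say $a=(p,q)$. For $z=(z_{ij})\in\PP(E\otimes F)=\PP^8$ put
$$\xi_i=p_i^{-1}\prod_jz_{ij},\qquad \eta_j=q_j^{-1}\prod_iz_{ij},\qquad
S[z]=S(\xi,\eta).$$
This family is defined over $K$, and $S[z]=S_{a/\nu(z)}$ when no $z_{ij}$
is zero. Let $W\subset\PP^8$ be the open set where no $z_{ij}$ is zero and
$S[z]$ is smooth. It is non--empty, by Lemmas \ref{torus} and
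\ref{sections}(2). Let $\Omega_v$ be the set of $z\in\PP^8(K_v)$ for which
$S[z]$ is a surface with a smooth $K_v$--point. It is open, by the implicit
function theorem, and non--empty, by the hypothesis and Lemma
\ref{sections}(3). By Proposition \ref{surface}, it is enough to find a
point of $W(K)$ that lies in every $\Omega_v$.

Define a closed $K$--subset $B\subset\PP^8$ by
$$\prod_i(\xi_i-\xi_{i+1})=\prod_j(\eta_j-\eta_{j+1})=0.$$
Each factor is an irreducible binomial. Those in the first product involve
the entries of two rows of $z$, and those in the second the entries of two
columns. So the products are coprime, and $\dim B=6$. We claim:
\begin{quote}
$(*)$ If $Z\subset\PP^8$ is a $K$--point or a $K$--line disjoint from $B$,
then $Z(K_v)\subseteq\Omega_v$ for almost all $v$.
\end{quote}
Indeed, by Lemma \ref{sections}(1) the $S[z]$ form a family of
geometrically integral cubic surfaces over $Z\cong\PP^n_K$, where $n\le1$.
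It extends to such a family over $\PP^n_{\sO}$, for some ring $\sO$
obtained from the integers of $K$ by inverting finitely many primes. Every
$K_v$--point of $\PP^n$ is integral. So, for almost all $v$ and all
$z\in Z(K_v)$, the reduction of $S[z]$ is a geometrically integral cubic
surface. By \cite{LW} it has a smooth rational point once the size of the
residue field exceeds an absolute constant. Hensel's lemma now gives $(*)$.

Choose $z_0\in W(K)$ outside $B$. By $(*)$, the set $\Sigma$ of places $v$
with $z_0\notin\Omega_v$ is finite. The lines joining $z_0$ to $B$ sweep out
a cone of dimension at most $7$. By weak approximation there is a point
$z_1\in\PP^8(K)$, outside this cone, that lies in $\Omega_v$ for all
$v\in\Sigma$. The line $\ell$ through $z_0$ and $z_1$ misses $B$. For every
$v$ the open subset $\Omega_v\cap\ell(K_v)$ of $\ell(K_v)$ contains $z_0$ or
$z_1$, and by $(*)$ it is the whole of $\ell(K_v)$ for almost all $v$. So, by
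weak approximation on $\ell$, infinitely many points of $\ell(K)$ lie in
every $\Omega_v$. Since $z_0\in W$, all but finitely many of them lie in $W$.
\end{proof}

Let $\A_K$ be the ring of ad\`eles of $K$. For a smooth $K$--variety $Z$, a
point $(P_v)\in Z(\A_K)$ is \emph{orthogonal} to $\sA\in\Br(Z)$ if
$\sum_v\inv_v\sA(P_v)=0$. The points orthogonal to all of $\Br(Z)$ form the
set $Z(\A_K)^{\Br}$, and there is a Brauer--Manin obstruction on $Z$ when
this set is empty. We use two general results.

\begin{itemize}
\item[(A)] \emph{Harari's formal lemma} (\cite[2.6.1]{Ha}; see also
\cite[\S13.4]{BG}). Let $Z$ be a smooth, projective, geometrically
integral $K$--variety with $Z(\A_K)^{\Br}\ne\emptyset$, let $U\subseteq Z$
be a dense open subset and let $\sB\subseteq\Br(U)$ be a finite subgroup.
Then some point of $U(\A_K)$ is orthogonal to $\sB$.

\item[(B)] \emph{Global duality for tori} (\cite[I, Theorem 4.20]{Mi}). For
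a $K$--torus $R$ with character group $\hat R$, the sequence
$$H^1(K,R)\to\bigoplus_vH^1(K_v,R)\to\Hom(H^1(K,\hat R),\Q/\Z)$$
is exact, where the second map sends $(\beta_v)$ to
$\gamma\mapsto\sum_v\inv_v(\beta_v\cup\gamma)$.
\end{itemize}

\begin{theorem}[Shepherd-Barron]\label{main}
Let $X$ be a cubic threefold over a number field $K$ with exactly nine
singular points over $\barK$, and let $\tX$ be a smooth projective
compactification of its smooth locus $X^0$. If $X^0(\A_K)^{\Br}$ or
$\tX(\A_K)^{\Br}$ is non--empty, then $X^0$ has a $K$--point.
\end{theorem}

\begin{proof}
The first set maps to the second, so assume that
$\tX(\A_K)^{\Br}\ne\emptyset$. It is enough to find a $K$--point on $X$. For
if that point is singular, then $X$ has an equation $tQ(u)+G(u)=0$ over
$K$, with $Q\ne0$ by the proof of Lemma \ref{equation}, and so is
$K$--rational.

The assumption persists over any finite extension $K'$, because
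$$\sum_{w|v}\inv_w\sA(P_v)=\inv_v(\cores_{K'/K}\sA)(P_v)$$
for $\sA\in\Br(\tX\otimes K')$ and $P_v\in\tX(K_v)$. So, by Proposition
\ref{form} and Lemma \ref{classical}(1), we can suppose that $X=Y\cap H$,
with $c\ne1$. Then
$$U=\{(x,y)\in V:\Tr(x)=\Tr(y)=1\}$$
is a dense open subset of $X^0$. Since $\tX$ is smooth and has points
everywhere locally, so does $U$. Lemma \ref{norm} therefore gives a point
$a_0\in V(K)$.

Let $\theta\in H^1(U,R)$ be the pull--back of the $R$--torsor $\nu:M\to T$
under $P\mapsto P/a_0$. For any field $k\supseteq K$ we have $H^1(k,M)=0$,
by Hilbert's Theorem 90. So the coboundary is an isomorphism
$$\partial:T(k)/\nu(M(k))\to H^1(k,R),$$
and $\theta(P)=\partial(P/a_0)$ for $P\in U(k)$.

Since $R$ is a torus, $H^1(K,\hat R)$ is finite. So the classes
$\theta\cup\gamma$, for $\gamma\in H^1(K,\hat R)$, form a finite subgroup of
$\Br(U)$, and by (A) some $(P_v)\in U(\A_K)$ is orthogonal to all of them.
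Almost all the $P_v$ are integral, so that $\theta(P_v)=0$ for almost all $v$,
by Lang's theorem and Hensel's lemma. By (B) there is $\tau\in T(K)$ such that
$\partial(\tau)=\theta(P_v)$ in $H^1(K_v,R)$ for every $v$. Put
$a=a_0\tau$. Then, for every $v$, the point $P_v$ of $H$ lies in
$a\cdot\nu(M(K_v))$. By Proposition \ref{sweep}, $X$ has a $K$--point.
\end{proof}

\end{document}
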